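# Exact local convergence rates of Forward–Douglas–Rachford splitting without non-degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local rates for operator splitting are usually derived from a non-degeneracy condition or an error bound, and they are upper bounds. We determine the local rate of the Forward–Douglas–Rachford method (FDR) on every semialgebraic or globally subanalytic convex problem with a primal–dual solution, assuming neither. Each sequence either converges linearly, or its distance to its limit is bounded above and below by multiples of $k^{-1/p}$. The exponent $p$ belongs to a finite set of rationals that does not depend on the parameters of the method. In the second case, the asymptotic constants do not depend on the starting point, and the rescaled iterates follow the flow of a homogeneous maximal monotone operator. The same classification holds for three-operator splitting, ADMM, primal–dual and extragradient methods. In particular, on an arbitrary semidefinite program with a KKT point, ADMM converges either linearly or no faster than $1/k$.

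**Key words.** Forward–Douglas–Rachford splitting, Exact convergence rate, Degenerate problems, Tangent operators, O-minimal structures.

**AMS subject classifications.** 47H05, 49J52, 65K05, 90C25.

# 1 Introduction

## 1.1 Problem statement

Consider
$$\min_{x\in\mathbb R^n}\{F(x)+R(x):\ x\in V\},\tag{1.1}$$
where $V$ is a subspace. Write $\mathrm P$ and $\mathrm Q$ for the orthogonal projectors onto $V$ and $V^\perp$, and put $G=F\circ \mathrm P$. We assume:

- **(A.1)** $R$ is proper, convex and lower semi-continuous.
- **(A.2)** $F$ is convex and differentiable, and $\nabla G$ is $(1/\beta_V)$-Lipschitz.
- **(A.3)** There is a primal–dual solution, that is, a pair $(x^\star,v^\star)\in V\times V^\perp$ with $v^\star\in\partial R(x^\star)+\nabla G(x^\star)$.
- **(A.4)** $R$, and the restriction of $F$ to every ball, are definable in a polynomially bounded o-minimal structure.

Assumption (A.4) holds when $R$ is semialgebraic and $F$ is semialgebraic or real analytic. This covers least squares and logistic losses, the $\ell_1$, group, nuclear and total variation penalties, and linear, second-order cone and semidefinite constraints.

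## 1.2 Forward–Douglas–Rachford splitting method

FDR was introduced in [8]. Its non-stationary form [25] is
$$x_k=\mathrm Pz_k,\qquad u_{k+1}=\mathrm{prox}_{\gamma_kR}\big(2x_k-z_k-\gamma_k\nabla G(x_k)\big),\qquad z_{k+1}=z_k+\lambda_k(u_{k+1}-x_k).\tag{1.2}$$
The parameters are subject to:

- **(A.5)** $\gamma_k>0$ and $|\gamma_k-\gamma|=O(\eta^k)$ for some $\gamma\in\,]0,2\beta_V[$ and $\eta\in\,]0,1[$. Moreover $0<\underline\lambda\le\lambda_k\le\bar\lambda<2-\frac{\gamma}{2\beta_V}$.

The limit has the form $z^\star=x^\star-\gamma v^\star$. With $v_k=-\mathrm Qz_k/\gamma$,
$$\|z_k-z^\star\|^2=\|x_k-x^\star\|^2+\gamma^2\|v_k-v^\star\|^2,$$
so $\|z_k-z^\star\|$ is the primal–dual error.

## 1.3 Previous works

Molinari, Liang and Fadili [25], following [22], analyse (1.2) when $R$ is partly smooth and the limit is non-degenerate. They show that an active manifold is identified and linearize the iteration along it. Non-degeneracy is a property of the unknown limit, and it can fail. Even when it holds, their linear estimate in general concerns only a projection of the error (see Example 5.1).

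For conic programs, linear convergence is known under strict complementarity and related conditions [14, 17, 18], and a sublinear example is given in [17]. Kang and Yang [19] propose a second-order limit dynamics as a model of the slow behaviour of ADMM on semidefinite programs. Hölder and more general error bounds give sublinear upper estimates [6, 23]. These reflect the worst point near the solution set, and do not determine the rate of a given sequence.

Two-sided rates for individual trajectories are known for analytic gradient flows [11], by way of the characteristic exponents of [21]. They are also known for certain instances of alternating projections [26]. Those settings have a decreasing potential. FDR is not a descent method, and its iterates can spiral (Example 5.3).

## 1.4 Main contributions

**A finite spectrum.** To a zero of a tame maximal monotone operator we attach finitely many exponents $p_1<\dots<p_N$ and a flag of convex cones $C_0\supsetneq\dots\supsetneq C_N$ (Proposition 3.3).

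**Exact rates.** Every FDR sequence either converges linearly or selects one step $j$ of the flag. In the latter case its error is of exact order $k^{-1/p_j}$, and its direction accumulates in $C_{j-1}\cap C_j^\circ$ (Theorems 4.3 and 4.4). No intermediate behaviour, such as a logarithmic factor or a stretched exponential, can occur.

**Consequences.** We obtain the linear factor at degenerate solutions, a gap theorem for conic programs, and a computable two-sided error estimate. Section 5 shows that the two-sided bounds cannot be sharpened to an asymptotic equivalence.

The proof combines a finiteness theorem of Miller [24] with the regularizing effect of homogeneity discovered by Bénilan and Crandall [5].

**Paper organization.** Section 2 collects the classical results we use. Section 3 constructs the spectrum, and Section 4 contains the convergence theorems. Examples follow in Section 5. The longer proofs are in the appendices.

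# 2 Preliminaries

**Sets.** The polar of a closed convex cone $C$ is $C^\circ=\{w:\langle w,c\rangle\le0\ \ \forall c\in C\}$. For $w\in C^\circ$ one has $\mathrm{dist}(w,C)=\|w\|$.

**Operators.** Let $A$ be maximal monotone on $\mathbb R^n$, and let $J_{\tau A}=(\mathrm{Id}+\tau A)^{-1}$. The sets $\mathrm{zer}A$ and $\overline{\mathrm{dom}}\,A$ are closed and convex. The map $\tau\mapsto\|z-J_{\tau A}z\|$ is non-decreasing. If $\mathrm{zer}A\ne\emptyset$, then $J_{\tau A}z$ tends to the projection of $z$ onto $\mathrm{zer}A$ as $\tau\to\infty$ [2, Chapter 23].

The inclusion $\dot w\in-Aw$ generates a continuous semigroup $S_A(t)$ of non-expansive maps on $\overline{\mathrm{dom}}\,A$. For $w\in\mathrm{dom}A$, the right derivative of $S_A(t)w$ has norm $\mathrm{dist}(0,AS_A(t)w)$ [7, Theorem 3.1].

**Lemma 2.1 ([1], [7, Theorem 3.16]).** *Let $A^i$ be maximal monotone, and suppose that $J_{A^i}$ converges pointwise. Then the limit is $J_B$ for a maximal monotone $B$, and:*

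1. *$\mathrm{gph}A^i\to\mathrm{gph}B$, and $J_{\tau A^i}\to J_{\tau B}$ locally uniformly for every $\tau>0$;*
2. *if $w_i\in\mathrm{dom}A^i$ and $w_i\to w\in\overline{\mathrm{dom}}\,B$, then $S_{A^i}(t)w_i\to S_B(t)w$ uniformly for bounded $t$.*

**Lemma 2.2 ([20], see also [27]).** *Let $a_0\in Aw_0$ and $w_{m+1}=J_{h_mA}w_m$. Then $\|w_m-w_{m+1}\|\le h_m\|a_0\|$, and*
$$\Big\|w_m-S_A\Big(\sum_{i<m}h_i\Big)w_0\Big\|\le\|a_0\|\Big(\sum_{i<m}h_i^2\Big)^{1/2}.$$

**Tameness.** Fix a polynomially bounded o-minimal structure on the real field [15]. Let $\Lambda$ be the field of those $p$ for which $s\mapsto s^p$ is definable. For semialgebraic and for globally subanalytic sets, $\Lambda=\mathbb Q$. A bounded definable function of $s>0$ has a limit as $s\downarrow0$.

**Lemma 2.3 ([24, Proposition 5.2]).** *Let $f(\xi,s)$ be definable, and suppose that for each $\xi$ it is non-zero for all small $s>0$. There is a finite set $E\subset\Lambda$ such that, for every $\xi$, the function $s^ef(\xi,s)$ has a finite non-zero limit as $s\downarrow0$ for some $e\in E$.*

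We call $A$ *tame at* $z^\star\in\mathrm{zer}A$ if the intersection of its graph with some ball centred at $(z^\star,0)$ is definable.

# 3 Tangent operators

## 3.1 Admissible sequences

We use only one property of the algorithm. It is a discrete form of the inequality that defines integral solutions of evolution equations [4].

**Definition 3.1.** Let $A$ be maximal monotone with $\mathrm{zer}A\neq\emptyset$, and let $0<\underline\lambda\le\lambda_k\le\bar\lambda$. A sequence $\{z_k\}$ is *admissible* for $A$ if there are $c,C>0$, $\eta\in\,]0,1[$ and points $\hat z_{k+1}=z_{k+1}+O(\eta^k)$ such that, for all $k$ and all $(w,a)\in\mathrm{gph}A$,
$$\|\hat z_{k+1}-w\|^2\le\|z_k-w\|^2-c\|\hat z_{k+1}-z_k\|^2+2\lambda_k\langle a,w-z_k\rangle+C\|a\|^2.\tag{3.1}$$
It is *exact* if $\hat z_{k+1}=z_{k+1}$ for all $k$.

Every admissible sequence converges to a zero of $A$ (Lemma B.1). For FDR, the relevant operator is, up to a reflection, Spingarn's partial inverse [30] of $\gamma(\partial R+\nabla G)$:
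$$\mathrm{gph}\,\mathcal A_\gamma=\big\{(\mathrm Px-\gamma \mathrm Qv,\ \gamma \mathrm Pv-\mathrm Qx):\ v\in\partial R(x)+\nabla G(x)\big\}.$$
It is maximal monotone, and its zeros are the points $x^\star-\gamma v^\star$. Under (A.4) it is tame at each of them. With $L=\mathrm P+\gamma^{-1}\mathrm Q$,
$$\mathcal A_\gamma=\gamma L\mathcal A_1L.\tag{3.2}$$

**Lemma 3.2.** *Under (A.1)–(A.3) and (A.5), the sequence (1.2) is admissible for $\mathcal A_\gamma$. It is exact if $\gamma_k\equiv\gamma$.*

See Section A for the proof.

## 3.2 The spectrum of a zero

Let $A$ be tame at $z^\star$. For $p\in\Lambda$ with $p\ge0$, and $s\in\,]0,1]$, define
$$A_p^s=s^{-1-p}A(z^\star+s\,\cdot).$$
This operator describes $A$ at distance $s$ from $z^\star$, over times of order $s^{-p}$. Its resolvents are
$$J_{tA_p^s}(w)=\big(J_{ts^{-p}A}(z^\star+sw)-z^\star\big)/s.\tag{3.3}$$

For $t=1$, the right-hand side is bounded by $\|w\|$ and is definable in $s$ for small $s$. It therefore converges as $s\downarrow0$. By Lemma 2.1, $A_p^s$ converges to a maximal monotone operator $A_p$, which we call the *tangent operator of order $p$*.

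We have $0\in A_p(0)$. Since $A_p^{\mu s}=\mu^{-1-p}A_p^s(\mu\,\cdot)$,
$$A_p(\mu w)=\mu^{1+p}A_p(w)\qquad(\mu>0).\tag{3.4}$$
Hence $\mathrm{zer}A_p$ and $\overline{\mathrm{dom}}\,A_p$ are closed convex cones. The *spectrum* of $A$ at $z^\star$ is
$$\Sigma(A,z^\star)=\{p\in\Lambda:\ p>0,\ \overline{\mathrm{dom}}\,A_p\ne\mathrm{zer}A_p\}.$$

**Proposition 3.3 (Finite flag).** *The spectrum is a finite, possibly empty, set $\{p_1<\dots<p_N\}$. Put $p_0=0$ and $C_j=\mathrm{zer}A_{p_j}$. Then:*

1. *$\overline{\mathrm{dom}}\,A_{p_j}=C_{j-1}$ for $1\le j\le N$, so that $C_0\supsetneq\dots\supsetneq C_N$;*
2. *$C_N$ is the tangent cone to $\mathrm{zer}A$ at $z^\star$;*
3. *if $A$ ranges over a definable family and $z^\star$ over the zeros of $A$, all the spectra lie in one finite set.*

For $p>0$, the flow of $A_p$ cannot rotate forever.

**Lemma 3.4.** *Let $p>0$ and $S=S_{A_p}$. Then $S(t)(\mu w)=\mu S(\mu^pt)w$. Moreover, uniformly for $w$ in bounded subsets of $\overline{\mathrm{dom}}\,A_p$,*
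$$\lim_{t\downarrow0}\|S(t)w-w\|=0\qquad\text{and}\qquad\lim_{t\to\infty}\mathrm{dist}\big(S(t)w,\mathrm{zer}A_p\big)=0.$$

Both results are proved in Section A.

# 4 Local convergence

In Sections 4.1 and 4.2, $\{z_k\}$ is admissible for $A$, its limit is $z^\star$, and $A$ is tame at $z^\star$. Put
$$t_k=\sum_{i<k}\lambda_i,\qquad\Delta_k=\sum_{i\ge k}\|z_{i+1}-\hat z_{i+1}\|.$$
Note that $\underline\lambda k\le t_k\le\bar\lambda k$.

## 4.1 Rescaled iteration

In the next two lemmas, $s_i\downarrow0$ is a sequence of scales, and $k_i\le l_i$ are indices such that $\|z_{k_i}-z^\star\|=O(s_i)$ and $\Delta_{k_i}=o(s_i)$.

**Lemma 4.1 (Scaling limit).** *Suppose that one of the following holds:*

1. *$p>0$, $w\in\overline{\mathrm{dom}}\,A_p$, the numbers $\theta_i=s_i^p(t_{l_i}-t_{k_i})$ are bounded, and $w_i=S_{A_p}(\theta_i)w$;*
2. *$w\in C_0$, the differences $l_i-k_i$ are bounded, and $w_i=w$.*

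*Then*
$$\limsup_i\Big\|\frac{z_{l_i}-z^\star}{s_i}-w_i\Big\|\le\limsup_i\Big\|\frac{z_{k_i}-z^\star}{s_i}-w\Big\|.$$

**Lemma 4.2 (Attraction to the flag).** *Let $0\le j\le N$. If $(l_i-k_i)s_i^{p_j}\to\infty$, then $\mathrm{dist}(z_{l_i}-z^\star,C_j)=o(s_i)$.*

See Section B for the proofs.

## 4.2 Exact rates

By a *limit direction* we mean a cluster point of $(z_k-z^\star)/\|z_k-z^\star\|$. Let $k(t)$ be the largest index with $t_k\le t$.

**Theorem 4.3 (Classification of local rates).** *Exactly one of the following holds.*

(i) **Linear regime.** *$\|z_k-z^\star\|=O(\rho^k)$ for some $\rho<1$. If the sequence is exact and does not reach $z^\star$, then $\limsup\|z_{k+1}-z^\star\|/\|z_k-z^\star\|<1$, and all limit directions lie in $C_0^\circ$.*

(ii) **Power regime.** *For some $j\in\{1,\dots,N\}$, with $p=p_j$,*
$$0<a_j\le\liminf_k t_k^{1/p}\|z_k-z^\star\|\le\limsup_k t_k^{1/p}\|z_k-z^\star\|\le b_j<\infty,\tag{4.1}$$
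*where $a_j$ and $b_j$ depend only on $A_p$. All limit directions lie in $C_{j-1}\cap C_j^\circ$. Every sequence $\mu\to\infty$ has a subsequence along which*
$$t\mapsto\mu^{1/p}\big(z_{k(\mu t)}-z^\star\big)$$
*converges, locally uniformly on $]0,\infty[$, to a trajectory of the semigroup $S_{A_p}$.*

The proof is in Section B. For FDR we obtain the following.

**Theorem 4.4 (Exact local rate of FDR).** *Assume (A.1)–(A.5), and let $z^\star=x^\star-\gamma v^\star$ be the limit of (1.2). Either $z_k\to z^\star$ linearly, or*
$$\|z_k-z^\star\|=\Theta(k^{-1/p})\quad\text{for some }p\in\Sigma(\mathcal A_1,x^\star-v^\star).$$
*This finite set depends on the problem and on $(x^\star,v^\star)$, but not on $\gamma$, $\gamma_k$ or $\lambda_k$. For semialgebraic or globally subanalytic data it consists of rationals.*

**Proof.** Apply Theorem 4.3 together with Lemma 3.2. By (3.2), the tangent operators satisfy $(\mathcal A_\gamma)_p=\gamma L(\mathcal A_1)_pL$. Hence $\mathcal A_\gamma$ and $\mathcal A_1$ have the same spectrum at corresponding zeros. □

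**Remark 4.5.**

1. If $C_0$ equals the tangent cone to $\mathrm{zer}A$, then $N=0$. Every admissible sequence with limit $z^\star$ then converges linearly. This is a first-order condition at the single point $z^\star$.
2. Semidefinite programs of a given size form a semialgebraic family. By Proposition 3.3, only finitely many exponents occur among all of them.

## 4.3 Extension to other splitting methods

**Averaged operators.** Let $T$ be $\alpha$-averaged with a fixed point, and let $z_{k+1}=z_k+\lambda_k(Tz_k-z_k)$ with $\bar\lambda<1/\alpha$. The operator $A=\mathrm{Id}-T$ is $\frac1{2\alpha}$-cocoercive. For $a=Aw$,
$$\|z_{k+1}-w\|^2\le\|z_k-w\|^2+2\lambda_k\langle a,w-z_k\rangle-\tfrac{\lambda_k}{\alpha}\|Az_k-a\|^2+\lambda_k^2\|Az_k\|^2.$$
Young's inequality gives (3.1).

So Theorem 4.3 applies to every tame averaged iteration. Examples are generalized Forward–Backward splitting [28], three-operator splitting [13], Douglas–Rachford splitting and hence ADMM, and cyclic projections. It also applies to (1.2) with $A=\mathrm{Id}-T$, where $T$ is the FDR operator with step-size $\gamma$ [25, Lemma 3.1].

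**Proximal and extragradient methods.** As in [29], suppose that $z_{k+1}=z_k-\lambda_kd_k$, where $d_k\in Ay_k$ and $\|z_{k+1}-y_k\|\le\sigma\|z_k-y_k\|$ with $\sigma<1$. For $(w,a)\in\mathrm{gph}A$,
$$\|z_{k+1}-w\|^2\le\|z_k-w\|^2-(1-\sigma^2)\|z_k-y_k\|^2+2\lambda_k\langle a,w-y_k\rangle.$$
Since $\|z_{k+1}-z_k\|\le2\|z_k-y_k\|$, Young's inequality again gives (3.1).

Under its usual strict step-size condition, the primal–dual method of [9] is a proximal point iteration for the KKT operator in another inner product. Changing the inner product does not change the domains or the zeros of the tangent operators. Its possible exponents are therefore contained in the spectrum of the KKT operator, whatever the step-sizes.

## 4.4 Consequences

A tame averaged operator $T$ has a directional derivative $T'$ at $z^\star$. For $A=\mathrm{Id}-T$ we have $A_0=\mathrm{Id}-T'$, so $C_0=\mathrm{fix}(T')$.

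**Corollary 4.6 (Linear factor).** *Let $z_{k+1}=Tz_k$ be in the linear regime, and suppose that it does not reach $z^\star$. Put*
$$\rho_m=\max\{\|(T')^mw\|:\ w\in C_0^\circ,\ \|w\|=1\}.$$
*Then $\rho_1<1$ and $\limsup\|z_k-z^\star\|^{1/k}\le\inf_m\rho_m^{1/m}$.*

**Proof.** The map $T'$ is averaged, fixes $0$, and has no fixed point on the unit sphere of $C_0^\circ$. Hence $\rho_1<1$. Along a subsequence whose directions tend to $w$, the ratio $\|z_{k+m}-z^\star\|/\|z_k-z^\star\|$ tends to $\|(T')^mw\|$. By Theorem 4.3(i), $w\in C_0^\circ$. □

If $T'$ is a matrix $\mathscr M$, this bound is the spectral radius of $\mathscr M-\mathscr M^\infty$, where $\mathscr M^\infty=\lim_m\mathscr M^m$. This is the quantity that appears in [25, Theorem 4.7].

**Corollary 4.7 (Gap theorem).** *Let $T$ be averaged, let $\{z_k\}$ be admissible for $A=\mathrm{Id}-T$, and let $A$ be tame at the limit $z^\star$. Suppose that the convergence is not linear.*

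1. *If $T(z^\star+h)=z^\star+T'h+O(\|h\|^2)$, then $\liminf k\|z_k-z^\star\|>0$.*
2. *If $T$ is $C^3$ near $z^\star$, then $\liminf\sqrt k\,\|z_k-z^\star\|>0$.*

**Proof.** Take $z^\star=0$. By Theorem 4.3, it suffices to show that $C_0\subset\mathrm{zer}A_p$ for $p<1$ in the first case, and for $p<2$ in the second. Indeed, $\overline{\mathrm{dom}}\,A_p\subset C_0$ for $p\in\Sigma(A,0)$. Let $w\in C_0$.

In the first case $A(sw)=O(s^2)$. Thus $A_p^s(w)\to0$ for $p<1$.

In the second case, put $M=DA(0)$ and $B(u,v,w)=\langle D^2A(0)[u,v],w\rangle$. Then $C_0=\ker M$. For $u,v\in C_0$, the function $s\mapsto\langle DA(su)v,v\rangle$ is non-negative and vanishes at $0$, so $B(u,v,v)=0$. Thus $B$, restricted to $C_0$, is symmetric in its first two arguments and skew in its last two. Such a form is zero.

It follows that $D^2A(0)[w,w]\in(\ker M)^\perp$, and $(\ker M)^\perp=\mathrm{ran}M$ because $M$ is monotone. Choose $u$ with $Mu=-\frac12D^2A(0)[w,w]$. Then $A(sw+s^2u)=O(s^3)$, which gives $0\in A_p(w)$ for $p<2$. □

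The projections onto the positive semidefinite and second-order cones are strongly semismooth [10, 31]. They therefore admit the expansion required in part 1. So on any conic program over products of these cones that has a KKT point, FDR, ADMM and the primal–dual method converge either linearly or no faster than $1/k$. No complementarity assumption is involved.

**Corollary 4.8 (Computable error estimate).** *Let $\{z_k\}$ be exact and admissible for $A$, with $A$ tame at the limit $z^\star$. There is $c>0$ such that, for all large $k$,*
$$c\|z_k-z^\star\|\le\|z_{2k}-z_k\|\le2\|z_k-z^\star\|.$$

**Proof.** The upper bound holds because $\|z_k-z^\star\|$ is non-increasing. In the linear regime, $\|z_{2k}-z^\star\|=o(\|z_k-z^\star\|)$, which gives the lower bound.

In the power regime, suppose that the lower bound fails along a subsequence. Apply Theorem 4.3(ii) with $\mu=t_k$. We obtain a limit trajectory with $w(1)=w(\theta)$ for some $\theta\ge1+\underline\lambda/\bar\lambda$. This trajectory is periodic for $t\geq1$, whereas (4.1) shows that it is non-zero and tends to $0$. □

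# 5 Examples

**Example 5.1 (Every rational exponent occurs).** Let $p>0$ be rational, $V=\mathbb R$ and $R=0$. Let $F(x)=|x|^{2+p}/(2+p)$ on $[-1,1]$, extended affinely to a $C^1$ function. Near $0$, FDR reads $z_{k+1}=z_k-\gamma_k\lambda_k|z_k|^pz_k$. Small non-zero starting points give the rate $\Theta(k^{-1/p})$.

For $p=2$ the problem is smooth near its solution and non-degenerate, and the linearization is $\mathscr M=\mathrm{Id}$. The estimate of [25, Theorem 4.7(i)] concerns $(\mathrm{Id}-\mathscr M^\infty)(z_k-z^\star)$, which is identically zero here. This case also shows that Corollary 4.7(2) is sharp, and the case $p=1$ does the same for Corollary 4.7(1).

Separable sums of such functions show that one problem can have several rates, depending on the starting point.

To see that Theorem 4.3 cannot be improved for FDR, we use Fitzpatrick's function [16]. Its proximity operator is used in a similar way in [3].

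**Proposition 5.2.** *Let $A$ be maximal monotone and semialgebraic on $\mathbb R^n$. On $\mathbb R^n\times\mathbb R^n$, take $F=0$, $V=\mathbb R^n\times\{0\}$ and*
$$R(x,y)=\sup_{(w,a)\in\mathrm{gph}A}\{\langle x-w,a\rangle-\langle w,y\rangle\}.$$
*Then $R$ is semialgebraic and satisfies (A.1). Started at $(\zeta_0,\zeta_0)$ with $\gamma_k=\lambda_k=1$, FDR generates $z_k=(\zeta_k,\zeta_k)$, where $\zeta_{k+1}=J_A\zeta_k$.*

**Proof.** Let $w=J_A\zeta$ and $a=\zeta-w$. By monotonicity, the supremum defining $R(w,-a)$ is attained at $(w,a)$. So $R$ is proper and $(a,-w)\in\partial R(w,-a)$, that is, $\mathrm{prox}_R(\zeta,-\zeta)=(w,-a)$. One step of (1.2) therefore maps $(\zeta,\zeta)$ to $(\zeta,\zeta)+(w,-a)-(\zeta,0)=(w,w)$. □

**Example 5.3 (No limiting direction or constant).** Let $K$ be the rotation of $\mathbb R^2$ by $\pi/2$, and let
$$Aw=(\|w\|^2+\varepsilon w_1^2)(\mathrm{Id}+K)w.$$
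For $\varepsilon=0$, the symmetric part of $DA$ is positive definite on the unit circle. By homogeneity, $A$ is therefore monotone for small $\varepsilon>0$. Its spectrum at $0$ is $\{2\}$, and $A_2=A$.

A non-zero sequence $\zeta_{k+1}=J_A\zeta_k$ has steps of size $O(\|\zeta_k\|^3)$. It is thus in the power regime, and $\|\zeta_k\|=\Theta(k^{-1/2})$. In polar coordinates, the limit trajectories satisfy
$$\varphi-\log r=\text{const},\qquad(r^{-2})^{\displaystyle\cdot}=2(1+\varepsilon\cos^2\varphi).$$
Along each of them, neither $\varphi$ nor $tr^2$ is constant. Hence neither $\zeta_k/\|\zeta_k\|$ nor $\sqrt k\|\zeta_k\|$ converges. By Proposition 5.2, FDR behaves in the same way on a semialgebraic convex problem in $\mathbb R^4$.

# 6 Conclusion

On tame convex problems, the local behaviour of FDR and of related splitting methods is governed by a finite flag of cones and by homogeneous tangent operators. Each sequence converges either linearly or at an exact power rate, and the possible powers are determined by the problem. The results are asymptotic and finite-dimensional. They concern the primal–dual error, and we make no claim that the primal and dual parts separately attain this rate.

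# A Proofs of Section 3

**Proof of Lemma 3.2.** Let $\hat z_{k+1}$ be the point obtained from $z=z_k$ by using $\gamma$ in place of $\gamma_k$. Write
$$x=\mathrm Pz,\qquad u=\mathrm{prox}_{\gamma R}(2x-z-\gamma\nabla G(x)),\qquad d=x-u,\qquad v=(2x-z-u)/\gamma.$$
Then $\hat z_{k+1}=z-\lambda_kd$ and $v\in\partial R(u)+\nabla G(x)$. A direct computation gives
$$\mathrm Pu-\gamma \mathrm Qv=z-d,\qquad\gamma \mathrm Pv-\mathrm Qu=d.$$

Let $(w,a)\in\mathrm{gph}\,\mathcal A_\gamma$ correspond to $v'\in\partial R(x')+\nabla G(x')$. Since $\partial R$ is monotone and $\nabla G$ is $\beta_V$-cocoercive,
$$\langle z-d-w,d-a\rangle=\gamma\langle u-x',v-v'\rangle\ge\gamma\langle u-x',\nabla G(x)-\nabla G(x')\rangle\ge-\frac{\gamma}{4\beta_V}\|d\|^2.$$
Consequently,
$$\|\hat z_{k+1}-w\|^2\le\|z-w\|^2+2\lambda_k\langle a,w-z\rangle-\lambda_k\Big(2-\frac{\gamma}{2\beta_V}-\lambda_k\Big)\|d\|^2+2\lambda_k\langle d,a\rangle.$$
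Young's inequality and (A.5) give (3.1).

The resolvent identity gives
$$\|\mathrm{prox}_{\gamma_kR}(y)-\mathrm{prox}_{\gamma R}(y)\|\le\frac{|\gamma_k-\gamma|}{\gamma}\,\|y-\mathrm{prox}_{\gamma R}(y)\|.$$
Hence $\|z_{k+1}-\hat z_{k+1}\|=O\big(\eta^k(1+\|z_k\|)\big)$. By (3.1), $\hat z_{k+1}$ is no farther than $z_k$ from any zero of $\mathcal A_\gamma$. It follows that $\{z_k\}$ is bounded, and so the error is $O(\eta^k)$. □

**Proof of Proposition 3.3.** Take $z^\star=0$. Write $Z_p=\mathrm{zer}A_p$ and $D_p=\overline{\mathrm{dom}}\,A_p$. For $w\in\mathbb R^n$, $c>0$ and small $s$, put
$$\tau_{w,c}(s)=\inf\{\tau\ge1:\ \|sw-J_{\tau A}(sw)\|\ge cs\}\in[1,\infty].$$
For $\tau\ge1$, only the part of $\mathrm{gph}A$ near $(0,0)$ is involved. So $\tau_{w,c}(s)$ is definable in $(w,c,s)$.

By Lemma 2.3, there is a finite set $E=\{0=e_0<\dots<e_m\}\subset\Lambda$ with the following property. For each $(w,c)$, either $\tau_{w,c}(s)=\infty$ for all small $s$, or $s^e\tau_{w,c}(s)$ has a positive finite limit for some $e\in E$.

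Let $0\le p<q$ in $\Lambda$. We prove three facts.

*(a) $D_q\subset Z_p$.* Let $a\in A_q(w)$, and choose $(w_s,a_s)\in\mathrm{gph}A_q^s$ tending to $(w,a)$. Then $s^{q-p}a_s\in A_p^s(w_s)$, so $0\in A_p(w)$.

*(b) If $E\cap\,]p,q[\,=\emptyset$, then $Z_p\subset D_q$. If also $q\notin E$, then $Z_p\subset Z_q$.*

Let $w\in Z_p$ and $c>0$. By (3.3), for every $t\ge1$,
$$\|sw-J_{ts^{-p}A}(sw)\|=o(s).$$
Since $\tau\mapsto\|z-J_{\tau A}z\|$ is non-decreasing, this implies
$$s^p\tau_{w,c}(s)\to\infty.\tag{A.1}$$
So either $\tau_{w,c}=\infty$, or its exponent is at least $q$.

In both cases there is $t>0$ such that $ts^{-q}<\tau_{w,c}(s)$ for small $s$. Then (3.3) gives $\|w-J_{tA_q}w\|\le c$, and hence $\mathrm{dist}(w,D_q)\le c$. If $q\notin E$, we may take $t=1$ for every $c$, and then $w\in Z_q$.

*(c) $Z_{e_m}$ is the tangent cone to $\mathrm{zer}A$ at $0$.* If $w\in Z_{e_m}$, then (A.1) forces $\tau_{w,c}(s)=\infty$ for small $s$. Letting $\tau\to\infty$ gives $\mathrm{dist}(sw,\mathrm{zer}A)\le cs$. Since $c$ is arbitrary, $w$ lies in the tangent cone. Conversely, let $w\in\mathrm{zer}A$. By convexity, $0\in A(sw)$ for $s\le1$, so $w$ belongs to every $Z_p$. These sets are closed cones, so they contain the tangent cone.

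If $q\notin E$, apply (a) and (b) with $p$ the largest element of $E$ below $q$. This gives $D_q\subset Z_q$. Hence $\Sigma(A,0)\subset E$.

By (a) and (b), we also have $D_{e_i}=Z_{e_{i-1}}$ for $1\le i\le m$. Deleting the indices for which $D_{e_i}=Z_{e_i}$ proves parts 1 and 2. For part 3, include the parameter of the family and $z^\star$ among the parameters in Lemma 2.3. □

**Proof of Lemma 3.4.** The scaling identity follows from (3.4). The first limit follows from compactness, because the maps $S(t)$ are non-expansive and $S(\cdot)w$ is continuous.

For the second limit we use the argument of [5]. For $w\in\mathrm{dom}A_p$ and $\mu>1$,
$$\|S(\mu^pt)w-S(t)w\|=\|\mu^{-1}S(t)(\mu w)-S(t)w\|\le2(1-\mu^{-1})\|w\|.$$
Dividing by $(\mu^p-1)t$ and letting $\mu\downarrow1$ gives
$$\mathrm{dist}\big(0,A_pS(t)w\big)\le\frac{2\|w\|}{pt}.$$
Also $\|S(t)w\|\le\|w\|$, and the graph of $A_p$ is closed. Compactness now gives the second limit, uniformly on bounded subsets of $\mathrm{dom}A_p$. It extends to the closure by density. □

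# B Proofs of Section 4

**Lemma B.1.** *Let $\{z_k\}$ be admissible for $A$, and let $\bar z\in\mathrm{zer}A$.*

1. *For $l\ge k$, $\|z_l-\bar z\|\le\|z_k-\bar z\|+\Delta_k$.*
2. *For some $c_1>0$, $\|\hat z_{k+1}-\bar z\|^2\le\|z_k-\bar z\|^2-c_1\|z_k-J_Az_k\|^2$.*
3. *Let $a_0\in Aw_0$ and $w_{m+1}=J_{\lambda_{k+m}A}w_m$. Then*
$$\|z_{k+m}-w_m\|\le\big(\|z_k-w_0\|^2+Cm\|a_0\|^2\big)^{1/2}+\Delta_k.$$

*Moreover, $\{z_k\}$ converges to a zero of $A$.*

**Proof.** Part 1 follows from (3.1) with $(w,a)=(\bar z,0)$.

For part 2, let $\ell=\max\{1,C/\underline\lambda\}$, $w=J_{\ell A}z_k$ and $a=(z_k-w)/\ell$. The right-hand side of (3.1) is at most $\|z_k-w\|^2-\underline\lambda\ell\|a\|^2$. The left-hand side is at least $\|z_k-w\|^2-2\ell\|a\|\|\hat z_{k+1}-z_k\|$. Hence
$$\|z_k-J_Az_k\|\le\ell\|a\|\le\frac{2\ell}{\underline\lambda}\|\hat z_{k+1}-z_k\|.$$
Now use (3.1) with $(\bar z,0)$.

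For part 3, write $\lambda=\lambda_{k+m}$, $z=z_{k+m}$ and $a=(w_m-w_{m+1})/\lambda\in Aw_{m+1}$. Then $\|a\|\le\|a_0\|$, and
$$\|z-w_{m+1}\|^2+2\lambda\langle a,w_{m+1}-z\rangle=\|z-w_m\|^2-\lambda^2\|a\|^2.$$
So (3.1) gives $\|\hat z_{k+m+1}-w_{m+1}\|^2\le\|z-w_m\|^2+C\|a_0\|^2$. Induction on $m$ concludes.

By parts 1 and 2, the sequence is bounded and $z_k-J_Az_k\to0$. Thus it has a cluster point in $\mathrm{zer}A$. By part 1, this point is the limit. □

From now on $z^\star=0$.

**Proof of Lemma 4.1.** In case 1, non-expansiveness and density allow us to assume that $w\in\mathrm{dom}A_p$. Pick $a\in A_p(w)$. In case 2, put $p=0$ and $a=0$. In both cases, choose $(y_i,a_i)\in\mathrm{gph}A_p^{s_i}$ tending to $(w,a)$.

Apply Lemma B.1(3) at the index $k_i$, starting from $(s_iy_i,s_i^{1+p}a_i)\in\mathrm{gph}A$, with $m_i=l_i-k_i=O(s_i^{-p})$ steps. Denote the endpoint of this proximal sequence by $s_i\tilde y_i$. The error term satisfies
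$$m_is_i^{2+2p}\|a_i\|^2=O\big(s_i^{2+p}\|a_i\|^2\big)=o(s_i^2)$$
in both cases. Therefore
$$\|z_{l_i}/s_i-\tilde y_i\|\le\|z_{k_i}/s_i-w\|+o(1).$$

The point $\tilde y_i$ is obtained from $y_i$ by proximal steps of $A_p^{s_i}$ of sizes $\lambda_ks_i^p$. In case 1 these sizes tend to $0$ and their sum is $\theta_i$, so Lemmas 2.2 and 2.1 give $\tilde y_i-S_{A_p}(\theta_i)w\to0$. In case 2, $\|\tilde y_i-y_i\|\le m_i\bar\lambda\|a_i\|\to0$. □

**Proof of Lemma 4.2.** By Lemma B.1(1), there is $B$ such that $\|z_k\|\le Bs_i$ for all $k\ge k_i$. We argue by induction on $j$. Pass to a subsequence that realizes
$$\delta=\limsup_i\ \mathrm{dist}(z_{l_i}/s_i,C_j),$$
and fix an integer $M\geq1$.

*Case $j=0$.* Sum Lemma B.1(2) over $l_i-M\le k<l_i$. This yields an index $m_i$ in that range with
$$\|z_{m_i}-J_Az_{m_i}\|\le B's_i/\sqrt M,$$
where $B'$ does not depend on $M$. Along a subsequence, $z_{m_i}/s_i\to w$, with $\|w\|\le B$ and $\|w-J_{A_0}w\|\le B'/\sqrt M$.

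By compactness, $\mathrm{dist}(w,C_0)\le\varepsilon(M)$ for some function with $\varepsilon(M)\to0$ as $M\to\infty$. Apply Lemma 4.1(2) from $m_i$ to $l_i$, with the projection of $w$ onto $C_0$. This gives $\delta\le\varepsilon(M)$.

*Case $j\ge1$.* Put $p=p_j$ and $m_i=l_i-\lceil Ms_i^{-p}\rceil$. Then $(m_i-k_i)s_i^{p_{j-1}}\to\infty$. By the induction hypothesis, along a subsequence,
$$z_{m_i}/s_i\to w\in C_{j-1}=\overline{\mathrm{dom}}\,A_p,\qquad\|w\|\le B.$$
By Lemma 4.1(1), $z_{l_i}/s_i-S_{A_p}(\theta_i)w\to0$, where $\theta_i\ge\underline\lambda M$. Lemma 3.4 gives $\delta\le\varepsilon(M)$, again with $\varepsilon(M)\to0$.

In both cases, letting $M\to\infty$ gives $\delta=0$. □

**Proof of Theorem 4.3.** The two regimes are clearly incompatible. Put $r_k=\|z_k\|$. Let $\phi_k=0$ if the sequence is exact, and $\phi_k=\eta^{k/2}$ otherwise. Call $k$ *good* if $r_k>\phi_k$. Along good indices, $\Delta_k=o(r_k)$. Let $\Omega$ be the compact set of cluster points of $z_k/r_k$ along good indices.

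*Step 1: $\Omega\cap C_N=\emptyset$.* Letting $l\to\infty$ in Lemma B.1(1) gives $\|\bar z\|\le\|z_k-\bar z\|+\Delta_k$ for every zero $\bar z$. Hence
$$r_k\le2\,\mathrm{dist}(z_k,\mathrm{zer}A)+\Delta_k.$$
If $z_k/r_k$ tended to a point of $C_N$ along good indices, then Proposition 3.3(2) would give $\mathrm{dist}(z_k,\mathrm{zer}A)=o(r_k)$. This is a contradiction.

*Step 2: the linear regime.* Suppose that $\Omega\cap C_0=\emptyset$. Along good indices with $z_k/r_k\to w$,
$$\|z_k-J_Az_k\|/r_k\to\|w-J_{A_0}w\|>0.$$
So this ratio is bounded below for large good $k$. By Lemma B.1(2), there is $\rho<1$ such that $\|\hat z_{k+1}\|\le\rho r_k$ for such $k$. For the other indices, $\|\hat z_{k+1}\|\le\phi_k$. Hence
$$r_{k+1}\le\rho r_k+O(\phi_k)$$
for all large $k$. This proves the rates in (i).

Now let the sequence be exact and non-terminating, and let $w\in\Omega$ and $w'\in C_0$. For each fixed $m$, Lemma 4.1(2) gives $\|w'\|-\rho^m\le\|w-w'\|$. So $\|w'\|\le\|w-w'\|$ for all $w'$ in the cone $C_0$. This means that $w\in C_0^\circ$.

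In the remaining case, Step 1 provides $j\ge1$ such that
$$\Omega\cap C_{j-1}\ne\emptyset\qquad\text{and}\qquad\Omega\cap C_j=\emptyset.$$
Put $p=p_j$ and $S=S_{A_p}$. By Lemma 3.4, there are $0<t_-<t_+$, depending only on $A_p$, such that every unit vector $w\in C_{j-1}$ satisfies
$$\|S(t)w-w\|\le\tfrac18\quad(t\le t_-),\qquad\qquad\mathrm{dist}(S(t_+)w,C_j)\le\tfrac12.\tag{B.1}$$

*Step 3: lower bound.* Call $k$ *aligned* if it is good and $z_k/r_k$ is within $\frac18$ of a unit vector of $C_{j-1}$. There are infinitely many aligned indices. Put
$$k^+=k+\lfloor t_-r_k^{-p}/\bar\lambda\rfloor.$$
We claim that for every large aligned $k$:

- $r_l\ge r_k/2$ for all $k\le l\le k^+$;
- $k^+$ is aligned.

Take any sequence of aligned indices $k\to\infty$, with the scales $s=r_k$. Along a subsequence, the directions converge to a point within $\frac18$ of a unit vector of $C_{j-1}$. Lemma 4.1(1) and (B.1) then give $r_l\ge(\frac34-o(1))r_k$, uniformly for $k\le l\le k^+$.

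Since $p>p_{j-1}$, Lemma 4.2 gives $\mathrm{dist}(z_{k^+},C_{j-1})=o(r_k)$. Finally, $k^+-k\to\infty$, so $r_{k^+}\ge r_k/2>\phi_{k^+}$. This proves the claim.

Start from a large aligned index $n_0$, and set $n_{i+1}=n_i^+$. For $l\in[n_{i+1},n_{i+2}]$,
$$r_l\ge r_{n_i}/4\qquad\text{and}\qquad l\ge\lfloor t_-r_{n_i}^{-p}/\bar\lambda\rfloor.$$
Hence $r_l\ge c'l^{-1/p}$ for all large $l$, with some $c'>0$. In particular, every large index is good.

*Step 4: upper bound.* As $\Omega\cap C_j=\emptyset$, there is $d>0$ such that $\mathrm{dist}(z_k,C_j)\ge d\,r_k$ for all large $k$.

There is also $M$ such that, for all large $k$, the index $k'=k+\lceil Mr_k^{-p}\rceil$ satisfies $\mathrm{dist}(z_{k'},C_j)\le d\,r_k/2$. Otherwise we could choose counterexamples with $k\to\infty$ and $M\to\infty$, contradicting Lemma 4.2. Consequently $r_{k'}\le r_k/2$.

Starting from a large index, set $n_{i+1}=n_i'$. Summing a geometric series gives $n_{i+1}=O(r_{n_i}^{-p})$. For $l\in[n_i,n_{i+1}]$, we get $r_l\le2r_{n_i}=O(l^{-1/p})$. Together with Step 3, this gives $r_k=\Theta(k^{-1/p})$.

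*Step 5: limit trajectories.* Put $s=\mu^{-1/p}$ and $w^\mu(t)=z_{k(\mu t)}/s$. For each $t>0$, the points $w^\mu(t)$ remain bounded as $\mu\to\infty$. Apply Lemma 4.2 between the indices $k(\mu t/2)$ and $k(\mu t)$. It shows that $\mathrm{dist}(w^\mu(t),C_{j-1})\to0$.

By a diagonal argument, we can extract a subsequence that converges at the times $1/m$, $m\in\mathbb N$. By Lemma 4.1(1), it converges locally uniformly on $]0,\infty[$ to a curve $w(\cdot)$ in $C_{j-1}$ with $w(t+t')=S(t')w(t)$. By Step 4, $\|w(t)\|=\Theta(t^{-1/p})$ on all of $]0,\infty[$.

For $w'\in C_j$, the distance $\|w(t)-w'\|$ is non-increasing and tends to $\|w'\|$. As in Step 2, it follows that $w(t)\in C_j^\circ$. Taking $\mu=t_k$ and $t=1$ proves the statement on limit directions.

*Step 6: the constants.* Along $w(\cdot)$ we have $\mathrm{dist}(w(t),C_j)=\|w(t)\|$. By (B.1) and the scaling identity of Lemma 3.4, the time needed for $\|w(\cdot)\|$ to fall from a value $r$ to $r/2$ lies in $[t_-r^{-p},t_+r^{-p}]$.

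Let $r=\|w(1)\|$. For $m\ge-1$, let $\sigma_m$ be the first time at which $\|w(\cdot)\|=2^mr$. Then $\sigma_m\to0$ as $m\to\infty$, and $\sigma_0\le1\le\sigma_{-1}$. Summing the differences $\sigma_{m-1}-\sigma_m$ gives
$$\frac{t_-}{2^p-1}\le r^p\le\frac{2^p\,t_+}{2^p-1}.$$
Every cluster point of $t_k^{1/p}r_k$ is of the form $\|w(1)\|$ for such a trajectory. This proves (4.1). □
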